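\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title[Higher signatures and the Magnus kernel]
{Higher signatures and the kernel of the Magnus representation of the Torelli group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem~6.1}
\newtheorem*{maincor}{Corollary~6.4}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}_{g,1}}
\newcommand{\K}{\mathcal{K}_{g,1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\form}[2]{\langle #1,#2\rangle}
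\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Mag}{Mag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}

\newcommand{\maintext}{For each $k\ge 2$, the map
$\rho_k\colon\Mag_g\to\Lambda^{4k}H$ is a well-defined
$\Mod_{g,1}$--equivariant homomorphism with the following properties.
\begin{enumerate}[(1)]
\item $\rho_k(f)=0$ if $f\in\Mag_g$ is a word in the twists about at most
$2k$ separating curves, or is supported on a subsurface with one boundary
component and genus less than $2k$, or is a commutator of two separating
multitwists.
\item If $g\ge 2k+2$, the image of $\rho_k$ has rank at least
$\binom{2g}{4k}-\binom{2g}{2}>0$. This remains true after restricting
$\rho_k$ to the intersection of $\Mag_g$ with any term of the derived series
of $\K$.
\end{enumerate}}

\newcommand{\cortext}{\leavevmode
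\begin{enumerate}[(1)]
\item For $g\ge4$, the group $\Mag_g$ is not generated by the commutators of
separating multitwists that it contains.
\item For $g\ge6$, it is not generated by these commutators together with
all of its elements that are words in at most $g-3$ separating twists and all
of its elements supported on subsurfaces with one boundary component and
genus at most $g-4$.
\item Any set that generates $\Mag_g$ as a normal subgroup of $\I$ has at
least $4^{g-1}-O(2^g)$ elements.
\end{enumerate}}

\begin{document}

\begin{abstract}
We construct equivariant homomorphisms from the kernel of the Magnus
representation of the genus $g$ Torelli group to the exterior powers
$\Lambda^{4k}H$, $k\ge2$, of the first homology of the surface. They are
secondary invariants attached to Novikov's higher signatures, and we prove
that they are nonzero when $g\ge 2k+2$. It follows that the Magnus kernel is
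not generated by commutators of separating twists, nor by relations among a
bounded number of separating twists, nor by elements supported in bounded
genus. The number of elements needed to generate it normally in the Torelli
group is at least exponential in $g$.
\end{abstract}
\maketitle

\section{Introduction}

Let $S=S_{g,1}$ be a compact oriented surface of genus $g\ge3$ with connected
boundary, let $\Mod_{g,1}$ be its mapping class group, and put $H=H_1(S;\Z)$.
The \emph{Torelli group} $\I$ consists of the mapping classes acting trivially
on $H$. It contains the \emph{Johnson kernel} $\K$, which is generated by the
Dehn twists $T_\gamma$ about separating curves. A \emph{separating multitwist}
is a product of powers of twists about disjoint separating curves. The action
of $\I$ on the relative homology of the universal abelian cover of $S$ is the
\emph{Magnus representation}
\[r\colon\I\to\GL_{2g}(\Z H).\]
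Its kernel $\Mag_g$ is the group of mapping classes that act trivially on the
largest metabelian quotient of $\pi_1(S)$.

Morita studied $r$ in \cite{MoritaAbelian}, and the problem of determining its
kernel goes back to \cite[Problem 6.24]{MoritaSurvey}. Suzuki showed that
$\Mag_g$ is nontrivial \cite{SuzukiUnfaithful} and found all the commutators
of separating twists that it contains \cite{SuzukiKernel}. Church and Pixton
\cite{CP} proved that the images of two positive separating multitwists
either commute or generate a free group, and asked what happens for three.
Church and Farb \cite{CF} proved that $H_1(\Mag_g)$ has infinite rank, and
McNeill \cite{McNeill} proved the analogous statement for every stage of a
natural filtration of $\Mag_g$. The elements used in these last two papers
are supported on planar subsurfaces with separating boundary curves, and so
are products of twists whose images commute.

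One might therefore expect $\Mag_g$ to be generated by relations of a few
simple types. That is what happens for the nilpotent quotients of $\pi_1(S)$.
The Torelli group is generated by separating twists and bounding pair maps
\cite{Birman,Powell}, the next term of the Johnson filtration is $\K$
\cite{Johnson}, and Church and Putman \cite{ChurchPutman} proved that each term
is generated by elements whose support has genus bounded independently
of~$g$. We show that nothing of this kind holds for the metabelian quotient.

The obstruction is easy to describe. Write $f\in\Mag_g$ as a product
$T_{\gamma_1}^{n_1}\cdots T_{\gamma_l}^{n_l}$ of separating twists. Each
$r(T_{\gamma_i})-1$ has square zero, and
\[\prod_{i=1}^l\Big(1+Xn_i\big(r(T_{\gamma_i})-1\big)\Big),\qquad 0\le X\le1,\]
is a \emph{loop} of matrices. Evaluated at the characters
$\chi\in\T=\Hom(H,S^1)$, it becomes a loop of isometries of an indefinite
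hermitian vector bundle over the torus $\T$, and so defines a hermitian bundle
over $S^2\times\T$. We integrate the Chern character of its positive part
over $S^2$, and let $\rho_k(f)$ be the component in
$H^{4k}(\T)=\Lambda^{4k}H$.

\begin{mainthm}
\maintext
\end{mainthm}

\begin{maincor}
\cortext
\end{maincor}

\begin{rmk}
Let $D$ be the subgroup generated by the elements $T_\gamma T_{\gamma'}^{-1}$
of $\Mag_g$ with $\gamma,\gamma'$ separating. These are the analogues of
bounding pair maps for the abelian cover, and they include Suzuki's
commutators. Since $[f,T_\gamma]=T_{f(\gamma)}T_\gamma^{-1}$ and
$\Mag_g\subset\K$, the quotient $\Mag_g/D$ is abelian. The proof of
Corollary~\ref{cor:main} shows that its rank is at least $4^{g-1}-O(2^g)$.
\end{rmk}

Passing from a relation among unipotent matrices to a loop is Milnor's map
from $K_2$ to $\pi_1$ \cite[\S7]{Milnor}. The proof that $\rho_k$ is well
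defined rests on Lusztig's approach to higher signatures through the index
theorem for families over $\T$ \cite{Lusztig}. Related secondary invariants
are Morita's core of the Casson invariant \cite{MoritaCasson}, Lott's higher
eta invariants \cite{Lott}, and the invariants that Cochran, Harvey and Horn
\cite{CHH} attach to a single unitary representation. Most of our work goes
into showing that $\rho_k$ does not vanish. For this we realize a nonzero
class in $\pi_{4k+1}(\Sp_{4k+2}(\R))$ by a polynomial matrix over $\Z$ and
convert a factorization of that matrix into a relation among the images of
separating twists. The methods used there come from Suslin's work on
unimodular rows and polynomial rings \cite{SuslinFree,SuslinSL}.

In Section~\ref{sec:setup} we set up the hermitian bundle over $\T$. In
Section~\ref{sec:rho} we define $\rho_k$ and prove its vanishing properties.
In Section~\ref{sec:elementary} we find elementary symplectic matrices in the
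image of $r$, and in Section~\ref{sec:polynomial} we construct the polynomial
matrix. Section~\ref{sec:main} completes the proof of
Theorem~\ref{thm:main}, and Section~\ref{sec:questions} lists what remains
open.

\section{The Magnus representation over the character torus}\label{sec:setup}

Fix $*\in\partial S$ and a basis $A_1,B_1,\dots,A_g,B_g$ of
$\Gamma=\pi_1(S,*)$ such that the boundary loop is $\zeta=C_1\cdots C_g$,
where $C_i=A_iB_iA_i^{-1}B_i^{-1}$. By the Dehn--Nielsen--Baer theorem,
$\Mod_{g,1}$ is the group of automorphisms of $\Gamma$ fixing $\zeta$. Let
$a_i,b_i\in H$ be the classes of $A_i,B_i$. Put $R=\Z H$, with the involution
given by $\bar u=u^{-1}$ for $u\in H$, and let $R^+$ be the subring fixed by
the involution.

Let $M$ be the first homology of the universal abelian cover of $S$ relative
to the preimage of $*$. Fix a lift of $*$. A loop $W\in\Gamma$ with homology
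class $w$ then lifts to a class $[W]\in M$, and
\[[WW']=[W]+w[W'],\qquad\partial[W]=w-1,\]
where $\partial\colon M\to R$ is the boundary map. The module $M$ is free over
$R$ on $\alpha_i=[A_i]$ and $\beta_i=[B_i]$. We put
\[c_i=[C_i]=(1-b_i)\alpha_i-(1-a_i)\beta_i,\qquad\delta=[\zeta]=c_1+\dots+c_g.\]
The group $\Mod_{g,1}$ acts semilinearly on $M$, and the linear action of $\I$
is $r$.

Let $\form{\cdot}{\cdot}$ be the average of the two higher intersection forms
of \cite[\S3]{CP}. We use the following facts from \cite[\S\S3--4]{CP}. The
form takes values in $R[\frac12]$, is linear in the first variable, and
satisfies $\form yx=-\overline{\form xy}$. It is natural under mapping
classes, and its augmentation is the intersection form on $H$. When one
argument lies in $\ker\partial$, it is the equivariant intersection number in
the cover, and so lies in $R$. Also $\form x\delta=\partial x$. The curve
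$C_j$ can be made disjoint from the other handles, so
\begin{equation}\label{eq:pair}
\form{x}{c_j}=\partial x_j\qquad\text{for }x=\textstyle\sum x_i,\quad
x_i\in R\alpha_i+R\beta_i.
\end{equation}
For $v,w\in M$, write $vw^*$ for the operator $x\mapsto\form xw v$. If
$c\in M$ is a lift of a separating curve $\gamma$, then $\form cc=0$ and
\begin{equation}\label{eq:twist}
r(T_\gamma)=1+cc^*.
\end{equation}

Elements of $R$ are functions on $\T=\Hom(H,S^1)$, and elements of $R^+$ are
real functions. We identify $H^j(\T;\Z)$ with $\Lambda^jH$. By a
\emph{hermitian bundle} we mean a complex vector bundle with a nondegenerate
skew-hermitian form.

\begin{lemma}\label{lem:bundle}
The spaces $E_\chi=M\otimes_\chi\C$ form a hermitian bundle $E$ over $\T$. For
$\chi\ne1$, the vector $\delta\in E_\chi$ is nonzero and isotropic, and
$\delta^\perp/\C\delta$ is the twisted homology $H_1(\bar S;\C_\chi)$ of the
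closed surface $\bar S$, with its intersection form.
\end{lemma}
\begin{proof}
At $\chi=1$ the form is the intersection form on $H\otimes\C$. For $\chi\ne1$,
the cellular chain complex of $\bar S$ is
$\C\xrightarrow{\delta}E_\chi\xrightarrow{\partial}\C$, both maps are nonzero,
and $\delta^\perp=\ker\partial$. The form on $\delta^\perp/\C\delta$ is
nondegenerate by Poincar\'e duality. So the radical of $E_\chi$ lies in
$\C\delta$, and it does not contain $\delta$.
\end{proof}

A hermitian bundle $V$ has a maximal subbundle $V^+$ on which
$i\form{\cdot}{\cdot}$ is positive definite. It is unique up to isomorphism,
because the choices in each fiber form a contractible space.

\begin{definition}
Let $V$ be a hermitian bundle over $\T$, and let $\ell(X)$, $0\le X\le1$, be a
loop of isometries of $V$ based at the identity. Let $V_\ell$ be the hermitian
bundle over $S^2\times\T$ with clutching function $\ell$. We set
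\[\sigma(\ell)=\ch(V_\ell^+)/[S^2]\in\Lambda^{\mathrm{even}}H\]
and write $\sigma_k(\ell)$ for the component in $\Lambda^{4k}H$.
\end{definition}

This class is integral because $S^2\times\T$ is a product of spheres. It
depends only on the homotopy class of $\ell$, is additive under products of
loops, and is natural under pullback. It does not change if we add to $V$ an
orthogonal summand on which $\ell$ acts trivially.

\begin{lemma}\label{lem:excision}
Let $O\subset\T$ be open, and suppose that $\ell$ is the identity outside a
compact subset of $O$. Suppose that $V|_O$ contains a constant hermitian bundle
$O\times V_0$, and that $\ell$ is the identity on its orthogonal complement.
Then $\sigma(\ell)=\sigma(\ell_0)$, where $\ell_0$ is the induced loop on
$\T\times V_0$, extended by the identity outside $O$.
\end{lemma}
\begin{proof}
Over $O$, the bundle $V\oplus V_0$ contains two orthogonal copies of $V_0$.
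Conjugating by the rotations that carry one copy to the other gives a homotopy
from $\ell\oplus1$ to $1\oplus\ell_0$.
\end{proof}

\section{Higher signature homomorphisms}\label{sec:rho}

Let $\F$ be the free group on the separating twists. For $w\in\F$, define the
polynomial path $P_w(X)$ by requiring that $w\mapsto P_w$ be a homomorphism and
that $P_{T_\gamma}(X)=1+Xcc^*$, where $c$ lifts $\gamma$. For real $X$, the
operator $P_w(X)$ is an isometry of $E$. By \eqref{eq:twist}, $P_w$ is a loop
exactly when $w$ represents an element of $\Mag_g$. Johnson \cite{Johnson}
proved that $\K$ is the kernel of the action on the two-step nilpotent quotient
of $\Gamma$, so every element of $\Mag_g$ is represented by some $w$.

\begin{definition}\label{def:rho}
For $k\ge2$ and $f\in\Mag_g$, put $\rho_k(f)=\sigma_k(P_w)$, where $w\in\F$
represents $f$. For $f\in\Mag_g\cap[\K,\K]$, put $\rho_1(f)=\sigma_1(P_w)$,
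where $w\in[\F,\F]$ represents $f$.
\end{definition}

Suppose that we enlarge $S$ by adding handles. The pullback of $E$ is a
nondegenerate subbundle of the new bundle, and $P_w$ acts trivially on its
orthogonal complement. Thus $\sigma(P_w)$ is unchanged, once we include
$\Lambda H$ in the larger exterior algebra.

To show that Definition~\ref{def:rho} does not depend on $w$, we work on the
surface $S'$ obtained by adding two handles to $S$. Let
$\mu\colon H_1(S')\to H$ be the projection, and let $G$ be the group of mapping
classes of $S'$ preserving $\mu$. The map $\mu$ embeds $\T$ in the character
torus of $S'$. Let $E'$ be the restriction to $\T$ of the hermitian bundle of
$S'$. Then $G$ acts on $E'$ by isometries.

\begin{lemma}\label{lem:index}
Suppose that $4k<2g$ and that $\prod_{i=1}^n[f_i,h_i]=1$ in $G$. Let $f_i(X)$
and $h_i(X)$ be paths of isometries of $E'$ which end at the actions of $f_i$
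and $h_i$, with $h_i(0)=1$. Put $\ell(X)=\prod_i[f_i(X),h_i(X)]$. Then
$\sigma_k(\ell)=0$ if $k\ge2$. The same holds for $k=1$ if all the $f_i$ and
$h_i$ lie in the Johnson kernel of $S'$.
\end{lemma}
\begin{proof}
The relation defines a homomorphism $\pi_1(\Sigma)\to G$, where $\Sigma$ is
the closed surface of genus $n$, and hence a hermitian bundle $\mathcal E$ over
$\Sigma\times\T$. For each $X$, the isometries $f_i(X),h_i(X)$ define a bundle
over the product of $\T$ with the $1$--skeleton of $\Sigma$, and the path
$\ell|_{[0,X]}$ extends it to a bundle $\mathcal E_X$ over $\Sigma\times\T$.
These bundles are all isomorphic. Now $\mathcal E_0$ is pulled back from the
product of a graph with $\T$, while $\mathcal E_1$ is obtained from
$\mathcal E$ by regluing over the $2$--cell with the loop $\ell$. Therefore
\[\sigma(\ell)=\pm\ch(\mathcal E^+)/[\Sigma].\]

Let $\T^\circ$ be the complement of a small open ball about $1\in\T$. Since
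$4k<2g$, restriction to $\T^\circ$ is injective on $H^{4k}$. Let
$p\colon Z\to\Sigma$ be the bundle with the given monodromy whose fiber is the
closed surface $\bar S'$. It has a section, and $\mu$ extends to a homomorphism
$\pi_1(Z)\to H$ which is trivial on the section. The characters of $H$ thus
give flat line bundles on $Z$. They form a line bundle $\mathcal L$ on
$Z\times\T$ with
\[c_1(\mathcal L)\in H^1(Z)\otimes H^1(\T).\]
By Lemma~\ref{lem:bundle}, over $\Sigma\times\T^\circ$ the bundle
$\mathcal E^+$ is the sum of a trivial line bundle and the positive part of the
twisted first homology of the fibers.

Choose complex structures on the fibers. Under Poincar\'e duality, this
positive part is one of the two summands of the Hodge decomposition of
$H^1(\bar S';\C_\chi)$. A nontrivial unitary flat line bundle has no nonzero
holomorphic sections. So each summand is, up to sign, the index bundle of a
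family of $\bar\partial$--operators, coupled either to $\mathcal L^{\pm1}$ or to
its tensor product with the vertical canonical bundle. The index theorem for
families \cite{AS} gives
\[\ch(\mathcal E^+)=1+p_!\big(e^{\pm c_1(\mathcal L)}\,\theta\big)\]
on $\Sigma\times\T^\circ$, for some $\theta\in H^*(Z;\Q)$. The component in
$H^*(\Sigma)\otimes H^{4k}(\T^\circ)$ comes from
$c_1(\mathcal L)^{4k}\in H^{4k}(Z)\otimes H^{4k}(\T)$. This is zero for
$k\ge2$, since $Z$ has dimension $4$.

For $k=1$, we must show that any product of four distinct classes in $H^1(Z)$
given by the coordinates of $\pi_1(Z)\to H$ is zero. Among four such classes
there are two, $x$ and $x'$, whose product vanishes on the fiber. Then $(x,x')$
lifts to a homomorphism from $\pi_1(\bar S')$ to the integral Heisenberg group.
The Johnson kernel preserves this homomorphism, so it extends to a lift on
$\pi_1(Z)$. Hence $x\cup x'=0$ on $Z$.
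\end{proof}

\begin{proposition}\label{prop:welldefined}
The maps $\rho_k$ are well-defined $\Mod_{g,1}$--equivariant homomorphisms.
\end{proposition}
\begin{proof}
Additivity and equivariance follow from the properties of $\sigma$. So it
suffices to prove that $\sigma_k(P_w)=0$ when $w$ represents the identity. By
adding handles we may assume that $4k<2g$. For $k=1$ we have $w\in[\F,\F]$, and
Lemma~\ref{lem:index} applies directly.

Let $k\ge2$, and let $\gamma$ be a separating curve in $S$. Join $\gamma$ by
disjoint arcs to nonseparating curves $x_1,x_2$ in the two new handles of $S'$.
This gives a four-holed sphere with boundary $\gamma,x_1,x_2,x_3$, where $x_3$
is also nonseparating. The lantern relation expresses $T_\gamma$ as a product
of three maps $T_{x_i'}T_{x_i}^{-1}$, where $x_i'$, $x_i$ and $\gamma$ bound a
pair of pants. Pushing the subsurface bounded by $\gamma$ around a simple loop
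that meets each of $x_i$ and $x_i'$ once gives an element $f_i$ of the Torelli
group of $S'$ with $f_i(x_i)=x_i'$. So $T_\gamma=\prod_i[f_i,T_{x_i}]$.

The map $\mu$ vanishes on the four-holed sphere, which therefore lifts
homeomorphically to the cover defined by $\mu$. It follows that $T_{x_i}\in G$,
and that $T_{x_i}$ acts on $E'$ by $1+\hat x_i\hat x_i^*$ for a lift $\hat x_i$,
by the same proof as \eqref{eq:twist}. It also follows that lifts of the curves
$x_i,x_i'$ all pair to zero. Hence
\[\prod_i\,[f_i,\,1+X\hat x_i\hat x_i^*]\]
has degree at most $1$ in $X$. It agrees with $P_{T_\gamma}(X)$ at $X=0$ and
$X=1$, and so for all $X$. Making this substitution for each letter of $w$ puts
$P_w$ in the form required by Lemma~\ref{lem:index}, with constant paths
$f_i(X)$.
\end{proof}

\begin{proposition}\label{prop:vanishing}
Let $f\in\Mag_g$. Then $\rho_k(f)=0$ in each of the following cases.
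\begin{enumerate}[(1)]
\item $k\ge1$, and $f$ is a commutator of two separating multitwists.
\item $k\ge2$, and $f$ is supported on a subsurface with one boundary component
and genus less than $2k$.
\item $k\ge2$, and $f$ is a word in the twists about $n\le2k$ separating curves.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The paths of the two multitwists have the form $1+XA$ and $1+XB$. They
commute at $X=1$, so they commute for all $X$, and the loop is constant.

(2) We may assume that the subsurface has genus at least $3$ and, by
equivariance, that it consists of the first few handles. Then $f$ lies in the
Magnus kernel of the subsurface. So $\rho_k(f)$ lies in the $4k$th exterior
power of a lattice of rank less than $4k$.

(3) Let $w$ be the given word, and let $v_1,\dots,v_n$ be lifts of the curves.
Let $C\colon\T\times\C^n\to E$ have columns $v_i$, put
$C^*x=(\form{x}{v_i})_i$, and put $Q=C^*C$. Expanding the product gives
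$P_w(X)=1+Cp(X)C^*$, where the matrix $p(X)$ depends only on $w$ and $Q$. Since
$P_w(1)=1$, we have $Qp(1)Q=0$.

Let $v_1',\dots,v_n'$ be sections of any hermitian bundle over $\T$ with the
same Gram matrix. The same word gives a path of isometries
$P'(X)=1+C'p(X)C'^*$, and
\[(P'(1)-1)^3=C'p(1)\,Qp(1)Q\,p(1)C'^*=0.\]
So $P'(X)\exp(-X\log P'(1))$ is a loop of isometries. It depends continuously
on the $v_i'$, and it equals $P_w$ when $v_i'=v_i$.

Take the constant hyperbolic space $\C^{2n}$, with bases $e_i$ and $e_i'$ of
complementary isotropic subspaces and $\form{e_i'}{e_j}=\delta_{ij}$. The
sections $v_i'=e_i+\frac12\sum_j\form{v_i}{v_j}e_j'$ have the required Gram
matrix, and so do $(\cos\theta)v_i\oplus(\sin\theta)v_i'$ for every $\theta$.
Hence $\sigma(P_w)$ is the invariant of a map $S^1\times\T\to U(n,n)$. The
positive part of the resulting bundle is clutched by a map to $U(n)$, and
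$\sigma_k$ is obtained by pulling back a primitive class in $H^{4k+1}(U;\Q)$.
This class vanishes on $U(n)$, because $4k+1>2n-1$.
\end{proof}

\section{Elementary matrices in the image of $r$}\label{sec:elementary}

Fix $h$ with $4\le h\le g$, and put $N=h-1$ and $s=\prod_{i=1}^h(1-a_i)$. We
show that $r(\K)$ contains large subgroups of two opposite unipotent groups.
For finite abelian covers, compare Looijenga \cite{Looijenga}.

For an isotropic submodule $L\subset M$, let $\mathcal N(L)$ be the additive
group generated by the operators $cc^*$, where $c\in L$ is a lift of a
separating curve. Any product of two such operators is zero. So for each
$A\in\mathcal N(L)$ there is a word $w\in\F$ with $P_w(X)=1+XA$. We write
$\{v,w\}=vw^*+wv^*$, and note that $\{v,\lambda w\}=\{\bar\lambda v,w\}$. From
now on $L$ is the span of $c_1,\dots,c_g$, which is isotropic by
\eqref{eq:pair}. Let $H_j\subset H$ be the subgroup generated by $a_j$ and
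$b_j$.

\begin{lemma}\label{lem:push}
For $i\ne j$ and $u\in H_j$, there is an element $\Pi_{ij}(u)\in\I$ which acts
by $c_i\mapsto uc_i$ and $c_j\mapsto c_j+(1-u)c_i$ and fixes the other $c_l$.
\end{lemma}
\begin{proof}
Put $W=A_1^{-1}C_1C_2$. Send $B_1$ to $WB_1A_1$, conjugate $A_2$ and $B_2$ by
$W$, and fix the other generators. This fixes $C_1C_2$ and $W$, and defines an
element of $\I$. It sends $c_2$ to $a_1^{-1}c_2$ and fixes $c_1+c_2$, so it
serves as $\Pi_{21}(a_1^{-1})$.

Mapping classes of the first handle fix every $c_l$ and act on $H_1$ through all
of $\mathrm{SL}_2(\Z)$. Conjugating by them and multiplying gives $\Pi_{21}(u)$
for every $u\in H_1$. Finally, the mapping class
\[(A_i,B_i,A_{i+1},B_{i+1})\mapsto
(C_iA_{i+1}C_i^{-1},\,C_iB_{i+1}C_i^{-1},\,A_i,\,B_i)\]
exchanges $c_i$ with $c_{i+1}$ and $H_i$ with $H_{i+1}$. So we may permute the
indices.
\end{proof}

\begin{proposition}\label{prop:unipotent}
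If $\lambda\in s^2R$ and $v,w$ lie in the span of $c_1,\dots,c_h$, then
$\{\lambda v,w\}\in\mathcal N(L)$.
\end{proposition}
\begin{proof}
Let $\Lambda_{ij}$ be the additive group of $\lambda\in R$ with
$\{\lambda c_i,c_j\}\in\mathcal N(L)$. It suffices to show that
$s^2R\subset\Lambda_{ij}$ for $i,j\le h$. For $i\ne j$, the classes $c_i$, $c_j$
and $c_i+c_j$ are lifts of separating curves, so $1\in\Lambda_{ij}$.

The group $\mathcal N(L)$ is invariant under conjugation by the elements of
Lemma~\ref{lem:push}. For distinct $i,j,l$ and $u\in H_l$, conjugating by
$\Pi_{il}(u)$, $\Pi_{il}(a_l)$ and $\Pi_{jl}(a_l^{-1})$ respectively shows that
\[u\Lambda_{ij}\subset\Lambda_{ij},\qquad
(1-a_l)\Lambda_{lj}\subset\Lambda_{ij},\qquad
(1-a_l)\Lambda_{il}\subset\Lambda_{ij}.\]
Now take distinct $i,j,l\le h$. Write any $u\in H$ as $u'u_ju_l$, with
$u_j\in H_j$, $u_l\in H_l$, and $u'$ in the product of the other factors. We
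find in turn that
\[u'\in\Lambda_{jl},\qquad(1-a_j)u'u_j\in\Lambda_{il},\qquad
(1-a_j)(1-a_l)u\in\Lambda_{ij}.\]
Thus $(1-a_j)(1-a_l)R\subset\Lambda_{ij}$. Conjugation by $\Pi_{ij}(a_j)$ sends
$\{\lambda c_i,c_j\}$ to
\[\{a_j\lambda c_i,c_j\}+\{(a_j-1)\lambda c_i,c_i\},\]
so $(1-a_j)^2(1-a_l)R\subset\Lambda_{ii}$.
\end{proof}

For $1\le i\le N$, put $e_i=c_1+\dots+c_i$ and $p_i=(1-a_i^{-1})(1-a_{i+1})$.

\begin{lemma}\label{lem:opposite}
There is a mapping class $\varphi$ fixing each $a_i\in H$ such that
$\form{\varphi e_i}{e_j}=\delta_{ij}p_i$ for $1\le i,j\le N$.
\end{lemma}
\begin{proof}
Put $U_i=B_iA_i^{-1}B_i^{-1}$. Let $W_i=U_iA_{i+1}$ for $1\le i\le N$, and let
$W_0=W_h=1$. For $i\le h$ define
\[\varphi(A_i)=W_{i-1}A_iW_{i-1}^{-1},\qquad\varphi(B_i)=W_iB_iW_{i-1}^{-1},\]
and fix the other generators. Then $\varphi(U_i)=W_iU_iW_i^{-1}$ and
$\varphi(W_i)=W_i$. Since $C_1\cdots C_i=A_1W_1\cdots W_{i-1}U_i$, the
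automorphism $\varphi$ fixes $\zeta$, and
\[\varphi e_i=e_i+a_i\big([W_iU_iW_i^{-1}]-[U_i]\big)
=e_i+(a_{i+1}-1)[U_i]+(1-a_i^{-1})\alpha_{i+1}.\]
By \eqref{eq:pair}, this class pairs to $p_i$ with $c_i$, to $-p_i$ with
$c_{i+1}$, and to zero with the other $c_l$.
\end{proof}

Now let $t$ be a nonzero element of $R^+\cap sR$, and put
$e_i'=(t/p_i)\varphi e_i$. Let $F\colon R^{2N}\to M$ have columns
$e_1,\dots,e_N,e_1',\dots,e_N'$. The form pulls back under $F$ to $tJ$, where
$J$ is the sesquilinear extension of the standard symplectic form. Define
\[F^\dagger x=\big(-\form x{e_1'},\dots,-\form x{e_N'},\
\form x{e_1},\dots,\form x{e_N}\big),\]
so that $F^\dagger F=t$. The formula
\[\iota(1+tA)=1+FAF^\dagger\]
defines a homomorphism on the matrices in $\Sp_{2N}(R^+)$ that are congruent to
$1$ modulo $t$. It also makes sense when the entries of $A$ are continuous real
functions on $\T$. Where $t\ne0$, the operator $\iota(1+tA)$ acts by $1+tA$ on
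the image of $F$ and trivially on the orthogonal complement. By continuity it
is an isometry of $E$ everywhere.

We write $x_\alpha(b)$ for the root elements of $\Sp_{2N}$, whose roots are
$\pm\varepsilon_i\pm\varepsilon_j$ and $\pm2\varepsilon_i$. We call
$\pm(\varepsilon_i+\varepsilon_j)$, for $i\le j$, the \emph{block roots}. Their
root elements have the form
$\left(\begin{smallmatrix}1&B\\0&1\end{smallmatrix}\right)$ or
$\left(\begin{smallmatrix}1&0\\B&1\end{smallmatrix}\right)$ with $B$ symmetric.

\begin{corollary}\label{cor:realize}
If $\alpha$ is a block root and $b\in t^4R^+$, then there is a word $w\in\F$
with $P_w(X)=\iota(x_\alpha(Xb))$.
\end{corollary}
\begin{proof}
Write $b=t^4b'$. The augmentation of $t$ is zero and $\bar t=t$, so the
constant coefficient of $t$ is even. Hence $t=\lambda+\bar\lambda$ for some
$\lambda\in R$. For $\alpha=\varepsilon_i+\varepsilon_j$ we have
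$\iota(x_\alpha(Xb))=1\pm XA$, where $A=\{t^3b'e_i,e_j\}$ if $i\ne j$, and
$A=t^3b'e_ie_i^*=\{\lambda t^2b'e_i,e_i\}$ if $i=j$. So $A\in\mathcal N(L)$ by
Proposition~\ref{prop:unipotent}. For $-\alpha$ the same formulas hold with
$e_i',e_j'$ in place of $e_i,e_j$. Since $\varphi$ fixes $s$, conjugating
Proposition~\ref{prop:unipotent} by $\varphi$ shows that then
$A\in\mathcal N(\varphi L)$.
\end{proof}

\section{A polynomial map to the symplectic group}\label{sec:polynomial}

Let $k\ge1$, $m=4k+1$ and $N=2k+1$. Write $\Z[Y]=\Z[Y_1,\dots,Y_m]$, and put
\[q=Y_1\cdots Y_m(1-Y_1-\dots-Y_m).\]
This polynomial vanishes on the boundary of the standard simplex
$\Delta\subset\R^m$. A symplectic matrix over $\Z[Y]$ that is congruent to $1$
modulo $q$ therefore restricts to a map on the sphere $\Delta/\partial\Delta$.
Since $\Sp_{2n}(\R)\simeq U(n)$, it has a class in $\pi_m(U)\cong\Z$.

\begin{proposition}\label{prop:theta}
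There is a matrix $\Theta\in\Sp_{2N}(\Z[Y])$, congruent to $1$ modulo $q$, whose
class $\kappa\in\pi_m(U)\cong\Z$ is nonzero.
\end{proposition}

It is essential for us that the size of $\Theta$ be this small. We first build
a much larger matrix and then reduce its size by the following classical
stability theorem (see \cite{Stein}), whose proof we recall.

\begin{lemma}\label{lem:stability}
Let $A$ be a commutative Noetherian ring of Krull dimension at most $2N$, and
let $n\ge N$. Every element of $\Sp_{2n}(A)$ has the form $\epsilon\theta$,
where $\epsilon$ is a product of root elements and $\theta\in\Sp_{2N}(A)$.
\end{lemma}
\begin{proof}
Let $n>N$. Write a unimodular vector as $(x,y,v)$, where $x,y$ are the
coordinates in one hyperbolic plane. For $w\in A^{2n-2}$ and $c\in A$, the map
\[(x,y,v)\mapsto(x\pm J(v,w)+cy,\ y,\ v+yw)\]
is, for the appropriate sign, a product of root elements. The same holds with
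the roles of $x$ and $y$ exchanged. Since $2n\ge\dim A+2$, Bass's stable range
theorem \cite{Bass} gives $c,w$ such that $(x+cy,v+yw)$ is unimodular. As
$J(v,w)=J(v+yw,w)$, we can thus make $(x,v)$ unimodular. A map of the second
kind then makes $y=1$, and one of the first kind makes $x=0$ and $v=0$. The
stabilizer of $(0,1,0)$ consists of the products of a map of the second kind
with an element of $\Sp_{2n-2}(A)$. The lemma follows by induction on $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:theta}]
\emph{A unimodular row.} Put $g_1=Y_1^2+mY_1-1$, and $g_j=Y_j-Y_1$ for
$2\le j\le m$. Modulo the $g_j$, the element $Y_1$ is a unit and $q=Y_1^{m+2}$.
Choose $q'$ with $qq'\equiv1$ modulo the $g_j$, and set
\[v=(1-2qq',\ qg_1,\dots,qg_m).\]
A maximal ideal containing all the $q^2g_j$ contains either $q$ or all the
$g_j$, and $1-2qq'$ is then $1$ or $-1$ modulo this ideal. So $1-2qq'$ and the
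$q^2g_j$ generate the unit ideal. This gives a row $v'$ with $v\cdot v'=1$ and
$v\equiv v'\equiv\mathbf e_0$ modulo $q$, where $\mathbf e_0,\dots,\mathbf e_m$
is the standard basis. The $g_j$ have exactly one common zero in $\Delta$, and
it is interior and transverse. It is the only preimage of $-\mathbf e_0$ under
$v/|v|\colon\Delta/\partial\Delta\to S^m$, so this map has degree $\pm1$.

\emph{A large symplectic matrix.} The following construction is a form of
Suslin's matrices \cite{SuslinFree}. On the exterior algebra of $\Z^{m+1}$,
let $(\alpha,\beta)$ be the coefficient of
$\Omega=\mathbf e_0\wedge\dots\wedge\mathbf e_m$ in
$\alpha^{\mathrm{rev}}\wedge\beta$, where $\mathrm{rev}$ reverses the order of
the factors. Since $m+1\equiv2\pmod4$, this form is alternating and unimodular
on the even part. Let $D(v,v')$ be the sum of exterior multiplication by $v$ and
contraction with $v'$. Both summands are self-adjoint for $(\cdot,\cdot)$, and
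$D(v,v')^2=v\cdot v'=1$. So
\[\Theta_0=D(\mathbf e_0,\mathbf e_0)D(v,v'),\]
restricted to the even part, lies in $\Sp_{2n}(\Z[Y])$ with $2n=2^m$. It is
congruent to $1$ modulo $q$.

To find its class, deform $v'$ linearly to $v/|v|^2$ and rescale. This reduces
us to the map $x\mapsto D(\mathbf e_0,\mathbf e_0)D(x,x)$ on the unit sphere
$S^m$. Identify the real exterior algebra with the Clifford algebra, so that
$D(x,x)$ is left multiplication by $x$. It is self-adjoint both for
$(\cdot,\cdot)$ and for the Euclidean inner product. The orthogonal operator
relating these two forms therefore commutes with left multiplication, and so is
right multiplication by $\Omega$. On the even part $\Omega$ is central and
$\Omega^2=-1$. Thus $\Omega$ is a complex structure there, whose unitary group is
a maximal compact subgroup of $\Sp_{2n}(\R)$ containing the image of our map.
With this complex structure, the even part is a module over the even Clifford
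algebra on which $\Omega$ acts as $i$. So it is a sum of copies of a single
half-spin module. On a half-spin module, $x\mapsto\mathbf e_0x$ generates
$\pi_m(U)$ by Atiyah, Bott and Shapiro \cite{ABS}. Hence the class of $\Theta_0$
is nonzero.

\emph{Reducing the size.} Let $A$ be the ring of pairs of elements of $\Z[Y]$
that are congruent modulo $q$. It is finite over $\Z[Y]$, so it is Noetherian of
dimension $m+1=2N$. By Lemma~\ref{lem:stability},
$(1,\Theta_0)=(\epsilon_1,\epsilon_2)(\theta_1,\theta_2)$, where
$(\epsilon_1,\epsilon_2)$ is a product of root elements over $A$ and
$(\theta_1,\theta_2)\in\Sp_{2N}(A)$. Put
\[\Theta=\theta_1^{-1}\theta_2=\epsilon_1\epsilon_2^{-1}\Theta_0.\]
This lies in $\Sp_{2N}(\Z[Y])$ and is congruent to $1$ modulo $q$. Scaling the
parameters of all the root elements by $\tau\in[0,1]$ contracts
$\epsilon_1\epsilon_2^{-1}$ relative to $\partial\Delta$. So $\Theta$ has the
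same class as $\Theta_0$.
\end{proof}

We next factor $\Theta$. For an element $a$ of a commutative ring $A$, let
$\El(a)$ be the subgroup of $\Sp_{2N}(A)$ generated by the $x_\alpha(ab)$ with
$b\in A$. Let $\El'(a)$ be the subgroup generated by those for which $\alpha$ is
a block root. For distinct $i,j,l$, the Chevalley commutator formula gives
\begin{align*}
[x_{\varepsilon_i+\varepsilon_l}(a),x_{-\varepsilon_l-\varepsilon_j}(ab)]
&=x_{\varepsilon_i-\varepsilon_j}(\pm a^2b),\\
[x_{\varepsilon_i-\varepsilon_j}(a),x_{2\varepsilon_j}(ab)]
&=x_{\varepsilon_i+\varepsilon_j}(\pm a^2b)\,x_{2\varepsilon_i}(\pm a^3b).
\end{align*}
Since $N\ge3$, these identities and their images under the Weyl group write each
$x_\beta(a^3b)$ as a product of commutators of generators of $\El(a)$ whose roots
differ from $\beta$. Consequently
\begin{equation}\label{eq:levels}
\El(a^2)\subset\El'(a),\qquad\El(a^3)\subset[\El(a),\El(a)],\qquad
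x\El(a^3)x^{-1}\subset\El(a)
\end{equation}
for every root element $x=x_\alpha(c)$ with $c\in A$. For the last inclusion,
apply the commutator formula to $x$ and $x_\beta(a^3b)$, after first rewriting
the latter as above if $\beta=-\alpha$.

We use the theorem of Grunewald, Mennicke and Vaserstein \cite{GMV} that
$\Sp_{2N}(\Z[Y])$ is generated by root elements for $N\ge2$; see also
\cite[Corollary 1.2]{Stavrova}. The next lemma is a version of the dilation
argument of Quillen and Suslin \cite{SuslinSL}.

\begin{lemma}\label{lem:dilation}
There is an integer $c\ge1$ such that, over $\Z[Y,Z_1,\dots,Z_m]$,
\[\Theta(Z_1^cY_1,\dots,Z_m^cY_m)\in\El(Z_1\cdots Z_m).\]
\end{lemma}
\begin{proof}
We show by induction on $j$ that for some $c$ the matrix
\[\Theta^{(j)}=\Theta(Z_1^cY_1,\dots,Z_j^cY_j,Y_{j+1},\dots,Y_m)\]
lies in $\El(a)$ over $\Z[Y,Z_1,\dots,Z_j]$, where $a=Z_1\cdots Z_j$. The case
$j=0$ is the theorem just quoted. Given the statement for $j$, write
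\[\Theta^{(j)}=\prod_{i=1}^nx_{\alpha_i}(ab_i)\,x_{\alpha_i}(aY_{j+1}b_i'),\]
with $b_i$ independent of $Y_{j+1}$. Setting $Y_{j+1}=0$ shows that
$\prod_ix_{\alpha_i}(ab_i)=1$. So $\Theta^{(j)}$ is a product of conjugates of
the $x_{\alpha_i}(aY_{j+1}b_i')$ by products of at most $n$ root elements. Put
$e=3^n$. Replace $Z_i$ by $Z_i^e$ for $i\le j$, and replace $Y_{j+1}$ by
$Z_{j+1}^{ce}Y_{j+1}$. The elements being conjugated now lie in
$\El((aZ_{j+1})^e)$, so by \eqref{eq:levels} their conjugates lie in
$\El(aZ_{j+1})$. This is the statement for $j+1$, with exponent $ce$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
\maintext
\end{theorem}

Only (2) remains to be proved, by Propositions~\ref{prop:welldefined} and
\ref{prop:vanishing}. Let $k\ge1$, and put
\[h=2k+2\le g,\qquad N=2k+1,\qquad d=4k,\qquad m=4k+1.\]
Let $u_1,\dots,u_d$ be distinct members of the basis $a_1,b_1,\dots,a_g,b_g$
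which include $a_1,\dots,a_h$, and put $\xi=u_1\wedge\dots\wedge u_d$.

\begin{lemma}\label{lem:row}
There are nonzero elements $z_1,\dots,z_m\in R$ with the following properties.
\begin{enumerate}[(1)]
\item $z_m\in R^+$, and $z_j\in(u_j-u_j^{-1})R^+$ for $j\le d$.
\item The $z_j$ generate the unit ideal of $R$.
\item The map $\hat z\colon\T\to S^d$ obtained by normalizing the real vector
$(z_1/i,\dots,z_d/i,z_m)$ pulls back a generator of $H^d(S^d)$ to $\pm2^m\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $x_j=u_j+u_j^{-1}$ and $p(x)=x^4-4x^2+1$. Modulo $p(x)$ we have
$x^2(4-x^2)=1$ and $(x^3-3x)^2=2$. Define
\begin{align*}
z_1&=(u_1-u_1^{-1})\,p(x_1),\\
z_j&=(u_j-u_j^{-1})(x_j-x_1)\qquad(2\le j\le d),\\
z_m&=1+(x_1^3-3x_1)\prod_{j=1}^dx_j^2(4-x_j^2).
\end{align*}
Suppose that $z_1,\dots,z_d$ vanish in some residue field. If $u_j=u_j^{-1}$
for some $j$, then $x_j^2=4$ and $z_m=1$. Otherwise all the $x_j$ equal a single
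root $x$ of $p$, and $z_m=1+y$ with $y^2=2$. This is nonzero, since
$(1+y)(y-1)=1$. This proves (2).

The map $\hat z$ factors through the torus with coordinates
$u_j=e^{i\theta_j}$. By the same computation, the preimages of $(0,\dots,0,-1)$
in that torus are the points at which all the $x_j$ equal a root $x$ of $p$ with
$x^3-3x=-\sqrt2$. These roots are $x=2\cos\theta$ for $\theta=5\pi/12$ and
$\theta=11\pi/12$. So there are $2\cdot2^d=2^m$ preimages, given by
$\theta_j=\pm\theta$. At each of them the Jacobian matrix of
$(z_1/i,\dots,z_d/i)$ is triangular, with diagonal entries
\[-4p'(x)\sin^2\theta,\quad-4\sin^2\theta,\quad\dots,\quad-4\sin^2\theta.\]
Since $p'(x)=4x(x^2-2)$ is negative at both roots, all the preimages are regular
and have the same sign. This proves (3).
\end{proof}

\begin{proposition}\label{prop:exotic}
Every term of the derived series of $\F$ contains a word $w$ which represents
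an element of $\Mag_g$ and satisfies $\sigma(P_w)=\pm4^m\kappa\,\xi$.
\end{proposition}
\begin{proof}
Put $t=z_1\cdots z_m$. It lies in $R^+$ because $d$ is even. It is divisible by
$s$ because $a_1,\dots,a_h$ are among the $u_j$. So we have the homomorphism
$\iota$ of Section~\ref{sec:elementary}.

\emph{Constructing the word.} Fix $n\ge0$, put $e=8\cdot3^n$, and take $c$ from
Lemma~\ref{lem:dilation}. The elements $z_j^{ce}\in R^+$ generate the unit
ideal of $R$, and hence of $R^+$, since $R$ is integral over $R^+$. Choose
$\psi_j\in R^+$ such that the elements $y_j=z_j^{ce}\psi_j$ have sum $1$, and put
\[G(X)=\Theta(Xy_1,\dots,Xy_m)\in\Sp_{2N}(R^+[X]).\]
Then $G(0)=G(1)=1$, because $\Theta\equiv1$ modulo $q$. Substituting
$Z_j=z_j^e$ and $Y_j=X\psi_j$ in Lemma~\ref{lem:dilation} gives
$G(X)\in\El(t^e)$. By \eqref{eq:levels}, $G(X)$ lies in the $n$th derived
subgroup of $\El'(t^4)$. In other words,
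\[G(X)=W\big(x_{\alpha_1}(b_1(X)),\dots,x_{\alpha_l}(b_l(X))\big),\]
where $W$ is a word in the $n$th derived subgroup of a free group, the
$\alpha_i$ are block roots, and $b_i\in t^4R^+[X]$.

Let $G(X,\tau)$ be the result of replacing each $b_i(X)$ by $\tau b_i(X)$, so
that $G(X,0)=1$ and $G(X,1)=G(X)$. By Corollary~\ref{cor:realize}, there are
words $w_0,w_1$ in the $n$th derived subgroup of $\F$ with
\[P_{w_0}(\tau)=\iota G(0,\tau),\qquad P_{w_1}(\tau)=\iota G(1,\tau).\]
Both are loops, so $w=w_1w_0^{-1}$ represents an element of $\Mag_g$. The map
$\iota G(X,\tau)$ on the unit square shows that $\sigma(P_w)=\sigma(\iota G)$.

\emph{Computing the invariant.} The loop $\iota\Theta(Xy)$ is defined for any
continuous $y\colon\T\to\R^m$ such that $\sum y_j=1$ and each $y_j$ is $z_j^2$
times a continuous function. Linear interpolation between two such maps gives a
homotopy of loops. So we may replace $y$ by $\eta\circ\hat z$, where for
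$x\in S^d$ we put
\[\eta_j(x)=\frac{\beta(x_j)}{\beta(x_1)+\dots+\beta(x_m)},\qquad
\beta(a)=\max\Big(a^2-\frac1{2m},\,0\Big).\]
The new loop is the identity wherever some $\hat z_j^2\le1/(2m)$. It is
therefore a product of $2^m$ loops $\ell_\nu$ with disjoint supports. Here
$\nu\in\{\pm1\}^m$ indexes the open orthants $O_\nu$ of $S^d$, and $\ell_\nu$ has
compact support in $\hat z^{-1}(O_\nu)$. Put $|\nu|=\nu_1\cdots\nu_m$.

On $\hat z^{-1}(O_\nu)$ the function $t$ has sign $|\nu|$. So $|t|^{-1/2}F$
embeds the constant bundle $(\C^{2N},|\nu|J)$ isometrically in $E$ there. By
Lemma~\ref{lem:excision}, we may compute $\sigma(\ell_\nu)$ in this constant
bundle, where $\ell_\nu$ is the composite
\[S^1\times\T\xrightarrow{1\times\hat z}S^1\times S^d
\xrightarrow{\ \pi_\nu\ }\Delta/\partial\Delta
\xrightarrow{\ \Theta\ }\Sp_{2N}(\R).\]
The map $\pi_\nu$ sends $(X,x)$ to $X\eta(x)$ if $x\in O_\nu$, and to the
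basepoint otherwise. Two signs now enter.

First, $\pi_\nu$ is a homeomorphism over the interior of $\Delta$, and the
different $\pi_\nu$ differ by coordinate reflections of $S^d$. So with suitable
orientations, $\pi_\nu$ has degree $|\nu|$.

Second, let $V$ be the hermitian bundle over $S^{m+1}$ clutched from
$(\C^{2N},J)$ by $\Theta$. By Bott periodicity, $\ch(V^+)$ integrates to
$\pm\kappa$. Since $\Theta$ is real, replacing $J$ by $-J$ replaces $V^+$ by its
complex conjugate. This changes the sign of the integral, because
$(m+1)/2=2k+1$ is odd.

The two signs cancel. By Lemma~\ref{lem:row}, $\sigma(\ell_\nu)=\pm2^m\kappa\,\xi$
with a sign independent of $\nu$. Summing over $\nu$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $k\ge2$ and a term of the derived series of $\K$. Consider the elements of
$\Mag_g$ in this term that are killed by every $\rho_{k'}$ with $k'\ge2$ and
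$k'\ne k$. Let $V_k\subset\Lambda^{4k}H\otimes\Q$ be the span of their images
under $\rho_k$. It is invariant under $\Sp_{2g}(\Z)$. By
Proposition~\ref{prop:exotic} and a permutation of the handles, it contains
every basis monomial that involves at least $2k+2$ of the $a_i$.

Put $\omega=\sum a_i\wedge b_i$. If $4\le j\le g$ and $j+2i=4k$, then every
monomial of $\omega^i\wedge a_1\wedge\dots\wedge a_j$ involves
$j+i=2k+j/2\ge2k+2$ of the $a$'s. So this element lies in $V_k$. The
$\Sp_{2g}(\Z)$--orbit of $a_1\wedge\dots\wedge a_j$ spans the primitive part of
$\Lambda^jH\otimes\Q$. The Lefschetz decomposition now gives
\[V_k+\omega^{2k-1}\wedge(\Lambda^2H\otimes\Q)=\Lambda^{4k}H\otimes\Q.\]
Hence $\dim V_k\ge\binom{2g}{4k}-\binom{2g}2$, which is positive since
$4\le4k\le2g-4$.
\end{proof}

\begin{corollary}\label{cor:main}
\cortext
\end{corollary}
\begin{proof}
(1) These commutators lie in the kernel of $\rho_1$ by
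Proposition~\ref{prop:vanishing}, and $\rho_1\ne0$ by
Proposition~\ref{prop:exotic} with $k=1$.

(2) Take $k=\lfloor(g-2)/2\rfloor$, so that $k\ge2$ and $2k\ge g-3$. Then
$\rho_k$ is nonzero and kills all the listed elements.

(3) The homomorphism $(\rho_k)_{k\ge2}$ is invariant under conjugation by $\I$.
So the rank of its image is a lower bound for the size of a normal generating
set. The span of the image contains the direct sum of the spaces $V_k$, whose
dimension is at least
\[\sum_{2\le k\le(g-2)/2}\left(\binom{2g}{4k}-\binom{2g}2\right)
=4^{g-1}-O(2^g).\qedhere\]
\end{proof}

\section{Further questions}\label{sec:questions}

Our results rule out the natural candidates for a generating set of $\Mag_g$,
but they do not supply one. What is missing is an upper bound for the abelian
group $\Mag_g/D$ of the introduction.

\begin{question}
Is $\Mag_g/D$ finitely generated for large $g$? Is its rank asymptotic to
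$4^{g-1}$?
\end{question}

Corollary~\ref{cor:main} bounds the number of normal generators from below, and
leaves open whether this number is finite.

\begin{question}
Is $\Mag_g$ the normal closure of a finite subset of $\I$? Is $r(\I)$ finitely
presented?
\end{question}

The elements found in Section~\ref{sec:main} come from factoring a polynomial
matrix, and we have no picture of them.

\begin{question}
Is there a geometric description of a mapping class of genus $6$ on which
$\rho_2$ is nonzero?
\end{question}

Finally, our construction depends on the fact that separating curves lift to
closed curves in the abelian cover. It says nothing about the faithfulness of
the Magnus representations attached to the higher nilpotent covers; see
\cite[\S7]{CP} and \cite[Problem 4.15]{Sakasai}.

\end{document}
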